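\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\mm}{\mathfrak m}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Gin}{Gin}
\DeclareMathOperator{\Lex}{Lex}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\chara}{char}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title{Rigid resolutions and socle elements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Let $S=K[x_1,\ldots,x_n]$ be a standard graded polynomial ring over a field $K$, and put $\mm=(x_1,\ldots,x_n)$. All modules are finitely generated and graded, and $\beta_i(M)=\dim_K\Tor_i^S(K,M)$. For a basis $y_1,\ldots,y_n$ of $S_1$, let $A_p(M)$ be the kernel of multiplication by $y_p$ on $M/(y_1,\ldots,y_{p-1})M$. The numbers $\alpha_p(M)=\dim_KA_p(M)$ are the \emph{annihilator numbers} of $M$. They are finite when the basis is generic.

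For a generic basis, Conca, Herzog and Hibi proved that
\[
\beta_i(M)\leq\sum_{p=1}^{n}\binom{n-p}{i-1}\alpha_p(M)\qquad\text{for } i\geq 1,
\]
and that equality for one index forces equality for all larger ones \cite[Corollary 1.2 and Theorem 2.3]{CHH}. They deduced the following in characteristic $0$. If $J$ is a generic initial ideal or the lex-segment ideal of a graded ideal $I$, then $\beta_i(I)=\beta_i(J)$ implies $\beta_k(I)=\beta_k(J)$ for all $k\geq i$ \cite[Corollaries 2.4 and 2.7]{CHH}. This settled a question of Conca \cite{C} and extended a theorem of Aramova, Herzog and Hibi \cite{AHH}. The purpose of this note is to give a simpler proof of these results.

The proof in \cite{CHH} expresses the gap in the bound as a double sum of ranks of maps on the Koszul homology of the partial sequences $y_1,\ldots,y_p$. An induction over all subsequences of $y_1,\ldots,y_n$ then shows that annihilation by $\mm$ passes from one homological degree to the next. Genericity is used twice, to replace a linear form by $\mm$ and to permute the forms. The graded version due to Murai and Singla \cite{MS} follows the same route.

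In Section 1 we instead reduce the first syzygy module of $M$ modulo $y_1$ and factor out socle elements one at a time. The gap created by a single socle element is easily seen to be rigid, and rigidity is preserved by sums. This gives the bound and its rigidity together, see Theorem \ref{main}. No Koszul homology of partial sequences occurs, and the basis need not be generic.

In Section 2 we derive the statement on ideals, see Corollary \ref{ideals}. One comparison of Hilbert series handles all term orders and the lex-segment ideal. Unlike \cite{CHH}, we use neither componentwise linear ideals, nor special properties of the reverse lexicographic order, nor the Eliahou--Kervaire resolution, nor any known inequality between Betti numbers. Section 3, which is not needed for the proofs, records two refinements that can be read off from them.

Some ingredients have precedents. The equality case of our induction step corresponds to Watanabe's formula for the Betti numbers of $\mm$-full ideals \cite{W}. The implication (2) below, which we check directly, is an elementary case of a lemma of Nguyen \cite[Lemma 2.8(i)]{N}. Comparing Hilbert functions of linear sections is a familiar way to bound Betti numbers, see \cite{Bi}, \cite{CGP} and \cite{C}. Finally, Caviglia and Varbaro \cite[Section 5]{CV} study equality of Betti numbers for modules with a componentwise linear initial module, and mention without proof that rigidity holds in that setting.

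\section{Rigidity of the upper bound}

In this section $K$ is any field. We write $P_N=\sum_{i\geq0}\beta_i(N)t^i$ for the Poincar\'e polynomial of a module $N$.

\begin{Definition}
A polynomial $\sum_{i\geq0}d_it^i$ with integer coefficients is \emph{rigid} if all $d_i\geq 0$ and if $d_i=0$ implies $d_{i+1}=0$. We write $f\preceq g$ when $g-f$ is rigid.
\end{Definition}

A sum of rigid polynomials is rigid, since a sum of nonnegative numbers vanishes only when every summand does. Hence $\preceq$ is transitive and compatible with addition.

\begin{Lemma}\label{socle}
Let $A\subseteq N$ be a graded submodule of finite length $a$. Then
\[
P_N\preceq P_{N/A}+a(1+t)^n.
\]
\end{Lemma}

\begin{proof}
Using a graded composition series of $A$ and transitivity, we may assume that $A=Ks$ with $s\neq0$ and $\mm s=0$.

Let $\Lambda$ be the exterior algebra over $K$ on $e_1,\ldots,e_n$, and let $\partial_j\colon\Lambda^{i+1}\to\Lambda^i$ be contraction with the dual basis vector $e_j^*$. Then $\Tor^S(K,N)$ is the homology of the Koszul complex $N\otimes_K\Lambda$, with differential $d=\sum_jx_j\otimes\partial_j$. Since $d$ vanishes on $A\otimes_K\Lambda$, we have $\Tor_i^S(K,A)=\Lambda^i$, and the kernel of the map $\Tor_i^S(K,A)\to\Tor_i^S(K,N)$ is
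\[
W_i=\{\omega\in\Lambda^i: s\otimes\omega\text{ is a boundary in }N\otimes_K\Lambda\}.
\]
Put $w_i=\dim_KW_i$, with $W_{-1}=0$. The long exact sequence of $\Tor$ gives
\begin{equation}\label{les}
0\to W_i\to\Lambda^i\to\Tor_i^S(K,N)\to\Tor_i^S(K,N/A)\to W_{i-1}\to0.
\end{equation}
So the coefficient of $t^i$ in $P_{N/A}+(1+t)^n-P_N$ is $w_i+w_{i-1}$, and it suffices to show that
\begin{equation}\label{step}
W_i=0\ \Longrightarrow\ W_{i+1}=0\qquad\text{for } i\geq0.
\end{equation}
The contractions anticommute with $d$. Thus $s\otimes\omega=dz$ implies $s\otimes\partial_j\omega=-d(\partial_jz)$, that is, $\partial_jW_{i+1}\subseteq W_i$. As every nonzero element of $\Lambda^{i+1}$ has a nonzero contraction, \eqref{step} follows.
\end{proof}

\begin{Theorem}\label{main}
Let $M$ be a module, and let $y_1,\ldots,y_n$ be any basis of $S_1$ for which the numbers $\alpha_p=\alpha_p(M)$ are finite. Then
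\[
\beta_i(M)\leq\sum_{p=1}^{n}\binom{n-p}{i-1}\alpha_p\qquad\text{for all } i\geq1.
\]
If equality holds for some $i\geq 1$, then it holds for every $k\geq i$.
\end{Theorem}

\begin{proof}
Write $M=F/U$ with $F$ free and $U\subseteq\mm F$. Since $\beta_i(M)=\beta_{i-1}(U)$ for $i\geq1$, the two assertions together say that
\begin{equation}\label{bound}
P_U\preceq\sum_{p=1}^n\alpha_p(1+t)^{n-p}.
\end{equation}
We prove this by induction on $n$. If $n=0$, then $U=0$.

Let $n>0$. Put $y=y_1$, $\bar S=S/yS$ and $\bar F=F/yF$, and let $\bar U\subseteq\mm\bar F$ be the image of $U$. The kernel of the surjection $U/yU\to\bar U$ is
\[
(U\cap yF)/yU=y(U:_Fy)/yU\cong A_1(M)(-1),
\]
which has length $\alpha_1$. Since $y$ is a nonzerodivisor on $S$ and on $U$, a minimal free resolution of $U$ reduces modulo $y$ to a minimal free resolution of $U/yU$ over $\bar S$. Lemma \ref{socle}, applied over the polynomial ring $\bar S$ in $n-1$ variables, therefore gives
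\[
P_U=P^{\bar S}_{U/yU}\preceq\alpha_1(1+t)^{n-1}+P^{\bar S}_{\bar U}.
\]
The $\bar S$-module $\bar F/\bar U=M/yM$ has annihilator numbers $\alpha_2,\ldots,\alpha_n$ with respect to $y_2,\ldots,y_n$. So the induction hypothesis applies to $\bar U$ and yields \eqref{bound}.
\end{proof}

\section{Generic initial ideals and lex-segment ideals}

For a monomial $u\neq1$, let $m(u)$ be the largest index of a variable dividing $u$. A monomial ideal $J\subseteq\mm$ is \emph{stable} if $x_lu/x_{m(u)}\in J$ whenever $u\in J$ is a monomial and $l<m(u)$. It is \emph{strongly stable} if $x_lu/x_j\in J$ whenever $u\in J$ is a monomial divisible by $x_j$ and $l<j$. Given a term order $\tau$, we number the variables so that $x_1>\cdots>x_n$.

We use two classical facts, both of which are also used in \cite{CHH}. The second is needed only for lex-segment ideals. Let $I\subseteq\mm$ be a graded ideal.
\begin{itemize}
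\item[(a)] The ideals $I$ and $\ini_\tau(I)$ have the same Hilbert function. If $\chara(K)=0$, then $\Gin_\tau(I)=\ini_\tau(gI)$, where $g$ is a generic linear change of coordinates, is strongly stable. See \cite[Chapter 15]{Ei}.
\item[(b)] The lex-segment ideal $L=\Lex(I)$ with the Hilbert function of $I$ is strongly stable. For every strongly stable ideal $G$ with this Hilbert function, and all $k$ and $d$, one has
\[
\dim_K(L\cap K[x_1,\ldots,x_k])_d\leq\dim_K(G\cap K[x_1,\ldots,x_k])_d.
\]
This count of monomials is due to Bayer \cite{Ba} and Bigatti \cite{Bi}.
\end{itemize}

\begin{Corollary}\label{ideals}
Let $I$ be a graded ideal of $S$, where $\chara(K)=0$, and let $J$ be $\Lex(I)$ or $\Gin_\tau(I)$ for some term order $\tau$. Then $P_I\preceq P_J$. In particular, $\beta_i(I)=\beta_i(J)$ implies $\beta_k(I)=\beta_k(J)$ for every $k\geq i$.
\end{Corollary}

The proof rests on two lemmas, valid over any field. For the rest of this section, annihilator numbers are taken with respect to $y_p=x_{n-p+1}$. The first lemma is the formula of Eliahou and Kervaire \cite{EK}, which turns out to be a consequence of rigidity.

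\begin{Lemma}\label{stable}
If $J\subseteq\mm$ is stable, then the numbers $\alpha_p(S/J)$ are finite and
\[
P_J=\sum_{p=1}^n\alpha_p(S/J)(1+t)^{n-p}.
\]
\end{Lemma}

\begin{proof}
Put $k=n-p+1$. The monomials $v\in K[x_1,\ldots,x_k]$ with $v\notin J$ and $x_kv\in J$ form a basis of $A_p(S/J)$. For such a $v$, the monomial $x_kv$ is a minimal generator of $J$, because $x_kv/x_l\in J$ with $l<k$ would give $v\in J$ by stability. Conversely, every minimal monomial generator $u$ with $m(u)=k$ arises in this way from $v=u/x_k$. Hence $\sum_p\alpha_p(S/J)=\beta_0(J)$. So for $U=J$ the two sides of \eqref{bound} have the same constant term, and by rigidity they are equal.
\end{proof}

For a graded ideal $I$ we put $R_p(I)=S/(I+(y_1,\ldots,y_p))$.

\begin{Lemma}\label{compare}
Let $I,J\subseteq\mm$ be graded ideals with the same Hilbert function. Assume that $J$ is stable and that $\dim_KR_p(I)_d\leq\dim_KR_p(J)_d$ for all $p$ and $d$. Then $\alpha_p(S/I)\leq\alpha_p(S/J)$ for all $p$.
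\end{Lemma}

\begin{proof}
Let $H(-)$ denote the Hilbert series in a variable $z$, and put $D_p=H(R_p(J))-H(R_p(I))$. For either ideal there is an exact sequence
\[
0\to A_p(-1)\to R_{p-1}(-1)\xrightarrow{\ y_p\ }R_{p-1}\to R_p\to0.
\]
Taking Hilbert series and subtracting, we get
\[
D_p+zH(A_p(S/I))=(1-z)D_{p-1}+zH(A_p(S/J)).
\]
Both summands on the left have nonnegative coefficients, $H(A_p(S/J))$ is a polynomial by Lemma \ref{stable}, and $D_0=0$. By induction on $p$, all four summands are therefore polynomials. Setting $z=1$ gives $D_p(1)+\alpha_p(S/I)=\alpha_p(S/J)$, where $D_p(1)\geq0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{ideals}]
We may assume that $I\subseteq\mm$. Put $G=\Gin_\tau(I)$, choosing any $\tau$ if $J=\Lex(I)$. After a change of coordinates in $I$ we have $G=\ini_\tau(I)$. Then $\ini_\tau(I+(y_1,\ldots,y_p))$ contains $G+(y_1,\ldots,y_p)$, so (a) and (b) give
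\[
\dim_KR_p(I)_d\leq\dim_KR_p(G)_d\leq\dim_KR_p(\Lex(I))_d.
\]
Thus Lemma \ref{compare} applies to either choice of $J$. Since each $(1+t)^{n-p}$ is rigid, \eqref{bound} and the two lemmas yield
\[
P_I\preceq\sum_{p=1}^n\alpha_p(S/I)(1+t)^{n-p}\preceq\sum_{p=1}^n\alpha_p(S/J)(1+t)^{n-p}=P_J.\qedhere
\]
\end{proof}

The same argument shows, over any field, that $P_I\preceq P_{\ini_\tau(I)}$ whenever $\ini_\tau(I)$ is stable.

The following ideal, taken from \cite[Example 2.6]{CHH}, shows how a gap arises.

\begin{Example}
Let $n=3$ and $I=(x_1^2,x_2^2)+\mm^3$, so that $P_I=6+9t+4t^2$. The annihilator numbers of $S/I$ are $4,2,1$, and the bound \eqref{bound} is $7+10t+4t^2$. At the second step of the induction we have $U=(x_1^2,x_2^2)\subseteq K[x_1,x_2]$. The class $s$ of $x_1x_2^2$ is a nonzero socle element of the $K[x_1]$-module $N=U/x_2U$. It lies in $x_1N$, so $W_0=K$, while $W_1=0$. This one element accounts for the whole gap $1+t$.
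\end{Example}

\section{The size of the gap}

Our proofs write each gap as a sum of explicit pieces. Any homogeneous linear inequality satisfied by the pieces is inherited by the sum, and this makes rigidity quantitative.

\begin{Proposition}
Let $\sum_i\delta_it^i$ be the right side of \eqref{bound} minus the left side, or the polynomial $P_J-P_I$ of Corollary \ref{ideals}. Then
\[
(i+1)\delta_{i+1}\leq(n-i)\delta_i\qquad\text{for } 0\leq i<n.
\]
\end{Proposition}

\begin{proof}
Let $\Delta$ be a possibly empty family of subsets of $\{1,\ldots,n\}$ that is closed under taking subsets. The coefficients of $f_\Delta=\sum_{\sigma\in\Delta}t^{|\sigma|}$ satisfy the inequalities, as one sees by counting the pairs $\rho\subset\sigma$ in $\Delta$ with $|\rho|=i$ and $|\sigma|=i+1$.

By the proofs above, $\sum_i\delta_it^i$ is a sum of polynomials of two kinds: powers $(1+t)^r$ with $r<n$, and polynomials $(1+t)\sum_iw_it^i$ coming from Lemma \ref{socle} in $r<n$ variables. It is enough to write each of them as $f_\Delta$. For the first kind, take all subsets of $\{1,\ldots,r\}$.

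For the second kind we use the usual passage to leading monomials. Order the monomials $e_\sigma$ of each $\Lambda^i$ lexicographically. Let $\Gamma$ consist of the sets $\sigma\subseteq\{1,\ldots,r\}$ such that $e_\sigma$ is the leading monomial of a nonzero element of $W_{|\sigma|}$. Then $f_\Gamma=\sum_iw_it^i$. If $e_\sigma$ is the leading monomial of $\omega$ and $j\in\sigma$, then $e_{\sigma\setminus\{j\}}$ is that of $\partial_j\omega$. So $\Gamma$ is closed under taking subsets, and we take $\Delta=\Gamma\cup\{\sigma\cup\{n\}:\sigma\in\Gamma\}$.
\end{proof}

\begin{Remark}
Keeping track of degrees also gives the theorem of Murai and Singla \cite[Theorem 2.1]{MS}. The sequence \eqref{les} is graded, with $\Lambda^i$ and $W_i$ placed in degree $i+\deg s$. Hence a socle element $s$ removed in the proof of Theorem \ref{main} contributes to the gap
\[
\sum_{p=1}^n\binom{n-p}{i-1}\dim_KA_p(M)_k-\dim_K\Tor_i^S(K,M)_{i+k}
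\]
the amount $w_{i-1}$ if $\deg s=k+1$, the amount $w_{i-2}$ if $\deg s=k+2$, and nothing otherwise. For fixed $k$, it follows from \eqref{step} that if this gap vanishes for some $i\geq2$, then it vanishes for all larger $i$.
\end{Remark}

\end{document}
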